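\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The symmetric $L^p$-Mahler conjecture for large $p$]
{The symmetric $L^p$-Mahler conjecture for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that in every dimension, for all sufficiently large finite $p$, the linear images of the cube are the only minimizers of the $L^p$-Mahler volume among symmetric convex bodies. In this range of $p$, this establishes the symmetric $L^p$-Mahler conjecture of Berndtsson--Mastrantonis--Rubinstein together with its uniqueness part. At $p=\infty$ all Hanner polytopes are minimizers, and we show that this tie is broken at order $1/p$. As an application, we identify the bodies that come next after the cube: in every dimension $n\ge3$ they approach the product of an octahedron and a cube, and the relative gap is asymptotic to $(\frac12-\log\frac32)/p$. Our threshold for $p$ depends on the dimension and is not explicit.
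\end{abstract}

\maketitle

\section{Introduction}

The symmetric $L^p$-Mahler problem (see \cite{BMR}) is the following: given $p\in(0,+\infty]$, find the minimum of
\begin{equation}\label{eq:Mp}
\M_p(K):=|K|\int_{\R^n}\Big(\frac1{|K|}\int_Ke^{p\,x\cdot y}dx\Big)^{-1/p}dy
\end{equation}
over all convex bodies $K=-K$ in $\R^n$, and describe the bodies which attain it. For $p=+\infty$ the integrand is $e^{-h_K(y)}$, where $h_K$ is the support function, and $\M_\infty(K)=n!\,|K|\,|K^\circ|$ is the classical Mahler volume.

The case $p=+\infty$ goes back to Mahler \cite{Mahler}, who conjectured that the minimum is $4^n$, the value on the cube. Saint-Raymond \cite{SR} proved this for unconditional bodies, with the equality case due to Meyer \cite{Meyer} and Reisner \cite{Reisner}. Bourgain--Milman \cite{BM} obtained a lower bound $c^n$ for all bodies, and Kuperberg \cite{Kuperberg} obtained $\pi^n$. Nazarov--Petrov--Ryabogin--Zvavitch \cite{NPRZ} showed that the cube is a strict local minimizer, and Kim \cite{Kim} did the same for every Hanner polytope. Iriyeh--Shibata \cite{IS} settled the case $n=3$. A proof in all dimensions, which identifies the minimizers as the Hanner polytopes, was given in the recent preprint \cite{OAI}.

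Finite values of $p$ entered through complex analysis. The number $\M_1(K)$ equals $(4\pi)^n|K|^2$ times the Bergman kernel at the origin of the tube domain over $K$. Nazarov \cite{Nazarov} bounded this kernel from below by H\"ormander's $L^2$ estimate, and deduced the Bourgain--Milman inequality. B\l ocki \cite{Blocki1} (see also \cite{Blocki2}) conjectured that the cube minimizes $\M_1$. Berndtsson--Mastrantonis--Rubinstein \cite{BMR} introduced the whole family \eqref{eq:Mp}. They conjectured that the cube is a minimizer for every $p$, and that for finite $p$ it is the only one up to linear maps. Mastrantonis--Rubinstein \cite{MR} proved the conjectured inequality in the plane. As $p\to0$, the conjecture turns into the statement that the cube has the largest isotropic constant among symmetric bodies (for recent progress, see \cite{KM}).

To our knowledge, for $n\ge3$ the conjectured inequality has not been proved for any finite $p$. The case $p=+\infty$ does not decide it even for large $p$, since the cube then shares the minimum with all other Hanner polytopes. This leads to

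\begin{Question}\label{question}
When $p$ is finite and large, does the cube have smaller $L^p$-Mahler volume than the other Hanner polytopes and all bodies near them? Is it the unique minimizer of $\M_p$?
\end{Question}

In this paper we answer both parts of Question \ref{question} affirmatively, in every dimension.

\subsection{Hanner polytopes and the classical Mahler volume}

All convex bodies denoted by $K$, $K_j$ or $P$ are symmetric about the origin. We write $\|\cdot\|_K$ for the norm with unit ball $K$, and $Q:=[-1,1]^n$. A \emph{parallelotope} is an invertible linear image of $Q$. The functional $\M_p$ is invariant under $GL(n,\R)$ and multiplicative under Cartesian products, and $\M_p\ge\M_\infty$. The Banach--Mazur distance is
$$d(K,P):=\min\{r\ge1:\ P\subset TK\subset rP\text{ for some }T\in GL(n,\R)\}.$$
The linear equivalence classes of symmetric convex bodies form a compact space under $\log d$, and $\M_\infty$ is continuous on it.

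\begin{Definition}
The sum of $P_1\subset\R^{n_1}$ and $P_2\subset\R^{n_2}$ is
$$P_1\oplus P_2:=\operatorname{conv}\big((P_1\times\{0\})\cup(\{0\}\times P_2)\big).$$
A Hanner polytope is a body obtained from copies of $[-1,1]$ by products, sums and invertible linear maps.
\end{Definition}

Each Hanner polytope $P\subset\R^n$ has $\M_\infty(P)=4^n$. There are finitely many of them up to linear equivalence, and for $n\le2$ they are parallelotopes. We use the following two results.

\begin{Theorem}[see \cite{OAI}]\label{thm:mahler}
Every symmetric convex body $K\subset\R^n$ satisfies $\M_\infty(K)\ge4^n$, with equality only if $K$ is a Hanner polytope.
\end{Theorem}

\begin{Theorem}[see \cite{Kim}]\label{thm:kim}
There are $c_n,\delta_n>0$ with the following property. If $1+\delta$ is the least Banach--Mazur distance from $K\subset\R^n$ to a Hanner polytope and $\delta\le\delta_n$, then $\M_\infty(K)\ge(1+c_n\delta)4^n$.
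\end{Theorem}

\subsection{Minimizers of the $L^p$-Mahler volume for large $p$}

\begin{Theorem}[Main theorem]\label{thm:main}
For every $n\ge1$ there is $p_n<+\infty$ such that, for all $p\in[p_n,+\infty)$ and all symmetric convex bodies $K\subset\R^n$,
$$\M_p(K)\ge\M_p(Q)=\Big(\frac4p\int_0^{+\infty}\Big(\frac t{\sinh t}\Big)^{1/p}dt\Big)^n.$$
Equality holds if and only if $K$ is a parallelotope.
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:main} is not the full conjecture of \cite{BMR}. The number $p_n$ comes from a compactness argument, and we prove nothing for $p<p_n$. In particular, B\l ocki's case $p=1$ is not covered.
\end{Remark}

The main ingredient is the following gap estimate. Put
$$\lambda_0:=\frac12-\log\frac32=0.09453\ldots.$$
For $n\ge3$, let $O_n:=\{|x_1|+|x_2|+|x_3|\le1\}\times[-1,1]^{n-3}$.

\begin{Theorem}\label{thm:gap}
Let $P\subset\R^n$ be a Hanner polytope which is not a parallelotope. Let $p_j<+\infty$, $p_j\to+\infty$ and $d(K_j,P)\to1$. Then
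\begin{equation}\label{eq:gap}
\liminf_{j\to+\infty}\ p_j\log\frac{\M_{p_j}(K_j)}{\M_{p_j}(Q)}\ge\lambda_0 .
\end{equation}
If $P$ is not linearly equivalent to $O_n$, then \eqref{eq:gap} holds with $\frac1{10}$ in place of $\lambda_0$.
\end{Theorem}

\begin{Remark}
No relation between the rates of $p_j\to+\infty$ and $d(K_j,P)\to1$ is assumed. This is the source of the difficulty. Moving the facets of $P$ by $O(1/p)$ can split its non-simple vertices, and this changes $\log\M_p$ at the same order as the gap itself. So it is not enough to compute $\M_p(P)$. We control all such displacements at once, by assigning to each direction a suitable system of weights on the facets.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:gap} does not depend on the preprint \cite{OAI}. Theorem \ref{thm:mahler} is used only to identify the limits of minimizing sequences. For $n=3$ it can be replaced by \cite{IS}, and within the class of unconditional bodies by \cite{SR,Meyer,Reisner}.
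\end{Remark}

\subsection{Application: the bodies next to the cube}

Theorem \ref{thm:gap} also determines the minimum of $\M_p$ away from the cube. The result shows that $\lambda_0$ is optimal in every dimension $n\ge3$.

\begin{Corollary}\label{cor:second}
Let $n\ge3$ and $1<r\le d(O_n,Q)$. Then
$$\lim_{p\to+\infty}\ \inf_{d(K,Q)\ge r}\ p\log\frac{\M_p(K)}{\M_p(Q)}=\frac12-\log\frac32 .$$
If $d(K_j,Q)\ge r$, $p_j\to+\infty$ and $p_j\log\big(\M_{p_j}(K_j)/\M_{p_j}(Q)\big)\to\lambda_0$, then $d(K_j,O_n)\to1$.
\end{Corollary}

\section{Preparations}

Throughout, $\gamma$ is Euler's constant, $H_n:=\sum_{j=1}^n\frac1j$, and
$$\kappa:=\log2-\gamma,\qquad u_n:=nH_n-\log n!,\qquad\Delta(n_1,n_2):=u_{n_1+n_2}-u_{n_1}-u_{n_2}.$$
The logarithm of a random variable with law $\mathrm{Gamma}(n)$ has mean $H_{n-1}-\gamma$.

\subsection{Weights on the facets of a polytope}

Let $P\subset\R^n$ be a symmetric polytope. Write $P=\{x:b_F\cdot x\le1\text{ for all }F\}$, where $F$ runs over the facets. We attach the following random vectors to $P$.

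Let $X$ be uniform in $P$, and let $\theta:=X/\|X\|_P$. Then $\theta$ is independent of $\|X\|_P$. Denote by $F(\theta)$ the facet containing $\theta$, and by $c_F$ the probability that $F(\theta)=F$. Given $F(\theta)=F$, the point $\theta$ is uniform in $F$.

Let $Y$ have density proportional to $e^{-h_P}$, and let $E$ be an independent standard exponential variable. Polar coordinates give
\begin{equation}\label{eq:polar}
Y=R\,\xi,\qquad (Y,E)=R'\,\big(U,1-h_P(U)\big).
\end{equation}
Here $R=h_P(Y)$ has law $\mathrm{Gamma}(n)$ and is independent of $\xi$. The variable $R'=h_P(Y)+E$ has law $\mathrm{Gamma}(n+1)$ and is independent of $U$, which is uniform in $P^\circ$. For almost every $y$, the function $x\mapsto x\cdot y$ attains its maximum on $P$ at a single vertex, denoted by $v(y)$.

For a family $w=(w_F)$ of nonnegative numbers, put $|w|:=\sum w_F$ and $\hat w:=\sum w_Fb_F$. For a family $\delta=(\delta_F)$ of real numbers, put
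$$P_\delta:=\{x:b_F\cdot x\le\delta_F\text{ for all }F\},\qquad V_w(\delta):=\int_{P_\delta}e^{\hat w\cdot x-w\cdot\delta}dx .$$
With $\one=(1,\dots,1)$, define
$$S(w):=\sup_\delta V_w(\delta),\qquad J(w):=\sup_\delta\int_\R V_w(\delta+t\one)\,dt .$$
These suprema are of the type occurring in Minkowski's problem and in the theory of moment measures \cite{CK}, but we need no result from those theories. The functions $S$ and $J$ are lower semicontinuous, and homogeneous of degrees $-n$ and $-n-1$. They have positive lower bounds on $\{|w|=1\}$. If $|w|>0$, integrating first in $t$ gives
\begin{equation}\label{eq:Jformula}
|w|\int_\R V_w(\delta+t\one)\,dt=\int_{\R^n}\exp\Big(\hat w\cdot x-w\cdot\delta+|w|\min_F(\delta_F-b_F\cdot x)\Big)dx .
\end{equation}

\begin{Definition}\label{def:selection}
A selection for $P$ is a measurable map $(y,\varepsilon)\mapsto w(y,\varepsilon)$ on $\R^n\times[0,+\infty)$, positively homogeneous of degree one, such that
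$$w_F(y,\varepsilon)\ge0,\qquad\hat w(y,\varepsilon)=y,\qquad|w(y,\varepsilon)|=h_P(y)+\varepsilon .$$
It is called balanced if the following two conditions hold.

(1) For every family of continuous concave functions $f_F:F\to\R$,
\begin{equation}\label{eq:B1}
n\,\E f_{F(\theta)}(\theta)\ge\E\sum_{F\ni v(Y)}w_F(Y,0)f_F\big(v(Y)\big).
\end{equation}

(2) $\E\,w_F(Y,E)=(n+1)c_F$ for every facet $F$.
\end{Definition}

Since $\sum_Fw_F(y,0)\big(1-b_F\cdot v(y)\big)=0$, the weight $w_F(y,0)$ vanishes unless $v(y)\in F$. By \eqref{eq:polar}, one may replace $Y$ by $\xi$ in \eqref{eq:B1} and drop the factor $n$. In the same way, condition (2) means $\E\,w_F(U,1-h_P(U))=c_F$.

We record two consequences of \eqref{eq:B1}. Constant functions of either sign give
\begin{equation}\label{eq:mass}
\E\,w_F(Y,0)=nc_F .
\end{equation}
If $f$ is continuous and concave on $P$, then $f(r\theta)\ge\frac{1+r}2f(\theta)+\frac{1-r}2f(-\theta)$ for $r\in[0,1]$. As $\theta$ is symmetric, we get
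\begin{equation}\label{eq:uniform}
\E f(X)\ge\E f(\theta)\ge\E f\big(v(Y)\big).
\end{equation}

For a polytope with a given selection, define two numbers in $[-\infty,+\infty)$ by
\begin{equation}\label{eq:AB}
\begin{split}
A&:=\log|P|-n\kappa-\E\log S\big(w(Y,0)\big),\\
B&:=\log|P|-n\kappa+\gamma-H_n-\E\log J\big(w(Y,E)\big).
\end{split}
\end{equation}
By \eqref{eq:polar} and homogeneity,
\begin{equation}\label{eq:AB2}
\begin{split}
A&=\log\frac{n!\,|P|}{2^n}+u_n-1-\E\log S\big(w(\xi,0)\big),\\
B&=\log\frac{n!\,|P|}{2^n}+u_n-\E\log J\big(w(U,1-h_P(U))\big).
\end{split}
\end{equation}
An invertible linear map carries a balanced selection to a balanced selection with the same $A$ and $B$. The number $A$ will bound the left side of \eqref{eq:gap} from below. The number $B$ is needed to carry out the induction.

\begin{Lemma}\label{lem:interval}
The interval $[-1,1]$ has the balanced selection $w_\pm(y,\varepsilon)=\frac12(|y|+\varepsilon\pm y)$, for which $A=0$ and $B=\log2-1$.
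\end{Lemma}

\begin{proof}
Both conditions of Definition \ref{def:selection} hold by symmetry. If $P_\delta$ has length $l\ge0$, then
\begin{equation}\label{eq:Vinterval}
V_{w(y,\varepsilon)}(\delta)=e^{-\varepsilon l/2}\,\frac{1-e^{-|y|l}}{|y|}.
\end{equation}
Adding $t\one$ to $\delta$ adds $2t$ to $l$. Hence $S(w(y,0))=1/|y|$ and $J(w(U,1-|U|))=2/(1-U^2)$. Since $\E\log(1-U^2)=2\log2-2$, the lemma follows from \eqref{eq:AB2}.
\end{proof}

In the next two lemmas, $P_i\subset\R^{n_i}$ carries a balanced selection $w^i$ with finite constants $A_i$ and $B_i$. We put $n=\sum n_i$ and $\alpha_i=n_i/n$. The random vectors attached to $P_i$ carry the index $i$, and are independent for different $i$.

\begin{Lemma}\label{lem:product}
The product $P=P_1\times\dots\times P_k$ has a balanced selection with
$$A\ge\sum_iA_i,\qquad B+H_n\ge\sum_i\alpha_iT_i,\qquad T_i:=\Big(\frac n{n_i}-1\Big)A_i+B_i+H_{n_i}.$$
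For each factor which is an interval, $T_i$ may be replaced by $\sum_{j=1}^n\frac{\log(2j)}{2j-1}$.
\end{Lemma}

\begin{proof}
Each facet of $P$ comes from a facet $F$ of one factor $P_i$, and $c_F=\alpha_ic^i_F$. Also $h_P=\sum h_{P_i}$ and $Y=(Y_1,\dots,Y_k)$. On the facets coming from $P_i$, let $w(y,\varepsilon)$ be
$$\tilde w^i:=(1-\alpha_i)\,w^i(y_i,0)+\alpha_i\,w^i(y_i,\varepsilon).$$
This is a selection. By \eqref{eq:mass},
$$\E\,w_F(Y,E)=\big((1-\alpha_i)n_i+\alpha_i(n_i+1)\big)c_F^i=(n+1)c_F .$$
The law of $\theta$ is the mixture, with weights $\alpha_i$, of the laws of $(X_1,\dots,\theta_i,\dots,X_k)$. Apply \eqref{eq:uniform} in each variable $X_l$ with $l\ne i$, and then \eqref{eq:B1} for $P_i$. Summing over $i$ gives \eqref{eq:B1} for $P$. Thus $w$ is balanced.

We have $V_w(\delta)=\prod_iV_{\tilde w^i}(\delta^i)$. Taking $\varepsilon=0$ gives the bound for $A$. For $\varepsilon>0$, H\"older's inequality in $t$ gives
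$$J(w)\le\prod_iI_i^{\alpha_i},\qquad I_i:=\sup_{\delta^i}\int_\R V_{\tilde w^i}(\delta^i+t\one)^{1/\alpha_i}dt .$$
H\"older's inequality in $x$ gives $V_{\tilde w^i}\le V_{w^i(y_i,0)}^{1-\alpha_i}V_{w^i(y_i,\varepsilon)}^{\alpha_i}$. Therefore
$$I_i^{\alpha_i}\le S\big(w^i(y_i,0)\big)^{1-\alpha_i}J\big(w^i(y_i,\varepsilon)\big)^{\alpha_i}.$$
Inserting this in \eqref{eq:AB} proves the bound for $B$.

If $P_i$ is an interval, then $\tilde w^i=w^i(y_i,\varepsilon/n)$. Formula \eqref{eq:Vinterval} and Euler's beta integral give
$$I_i=\frac1{2|y_i|^n}\int_0^{+\infty}e^{-\varepsilon l/2}(1-e^{-|y_i|l})^ndl=\frac1{\varepsilon|y_i|^n}\prod_{j=1}^n\Big(1+\frac\varepsilon{2j|y_i|}\Big)^{-1}.$$
The variables $E$ and $|Y_i|$ are independent standard exponentials. So their ratio exceeds $t$ with probability $1/(1+t)$, and
$$\E\log\Big(1+\frac E{2j|Y_i|}\Big)=\int_0^{+\infty}\frac{dt}{(2j+t)(1+t)}=\frac{\log(2j)}{2j-1}.$$
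Using this value of $I_i$ in \eqref{eq:AB} proves the last assertion.
\end{proof}

\begin{Lemma}\label{lem:sum}
The sum $P=P_1\oplus P_2$ has a balanced selection with
\begin{align}
A&\ge\Delta(n_1,n_2)+\alpha_1(A_1+B_2)+\alpha_2(A_2+B_1),\label{eq:sumA}\\
B&\ge\Delta(n_1,n_2)+B_1+B_2.\label{eq:sumB}
\end{align}
\end{Lemma}

\begin{proof}
The facets of $P$ correspond to pairs $(F,G)$ of facets of $P_1$ and $P_2$, with $b_{FG}=(b_F,b_G)$. We have $h_P=\max\{h_{P_1},h_{P_2}\}$ and $n!\,|P|=n_1!\,|P_1|\cdot n_2!\,|P_2|$. For $m:=h_P(y)+\varepsilon>0$, put
$$w^i:=w^i\big(y_i,m-h_{P_i}(y_i)\big),\qquad w_{FG}(y,\varepsilon):=\frac{w^1_Fw^2_G}m .$$
Since $|w^1|=|w^2|=m$, this is a selection.

Polar coordinates in the two factors give the following descriptions. First, $\theta=(T\theta_1,(1-T)\theta_2)$, where $T$ is independent of $(\theta_1,\theta_2)$ and has law $\mathrm{Beta}(n_1,n_2)$. In particular $c_{FG}=c^1_Fc^2_G$. Second, $U=(U_1,U_2)$. Third, the law of $\xi$ is the mixture of those of $(\xi_1,U_2)$ and $(U_1,\xi_2)$ with weights $\alpha_1$ and $\alpha_2$. In the first case $v(\xi)=(v_1(\xi_1),0)$, and in the second case $v(\xi)=(0,v_2(\xi_2))$.

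Condition (2) of Definition \ref{def:selection} follows from the independence of $U_1$ and $U_2$. For concave functions $f_{FG}$, we have
$$\E f_{F(\theta)}(\theta)\ge\alpha_1\E\sum_Gc^2_G\,f_{F(\theta_1)G}(\theta_1,0)+\alpha_2\E\sum_Fc^1_F\,f_{FG(\theta_2)}(0,\theta_2).$$
By condition (1) for $P_1$ and condition (2) for $P_2$, the first term is at least
$$\alpha_1\E\sum_{F\ni v_1(\xi_1)}\sum_Gw^1_F(\xi_1,0)\,w^2_G\big(U_2,1-h_{P_2}(U_2)\big)\,f_{FG}\big(v_1(\xi_1),0\big).$$
The second term is treated in the same way. This proves \eqref{eq:B1}, so $w$ is balanced.

We now estimate $S$ and $J$. Given $\delta=(\delta_{FG})$, put
$$\delta'_F(x_2):=\min_G(\delta_{FG}-b_G\cdot x_2),\qquad\delta''_G:=\frac1m\sum_Fw^1_F\delta_{FG}.$$
The fiber of $P_{\delta+t\one}$ over $x_2$ is $(P_1)_{\delta'(x_2)+t\one}$, and $w\cdot\delta=w^2\cdot\delta''$. Hence
$$V_w(\delta+t\one)=\int_{\R^{n_2}}V_{w^1}\big(\delta'(x_2)+t\one\big)\exp\big(y_2\cdot x_2-w^2\cdot\delta''+w^1\cdot\delta'(x_2)\big)dx_2 .$$
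A weighted sum of minima is at most the minimum of the weighted sums, so
$$w^1\cdot\delta'(x_2)\le m\min_G(\delta''_G-b_G\cdot x_2).$$
By \eqref{eq:Jformula}, the exponential factor above has integral at most $mJ(w^2)$. Taking $t=0$, or integrating in $t$, we obtain
$$S(w)\le m\,S(w^1)J(w^2),\qquad J(w)\le m\,J(w^1)J(w^2).$$
By symmetry also $S(w)\le m\,J(w^1)S(w^2)$. Use the first bound for $S$ when $\xi=(\xi_1,U_2)$, and the second when $\xi=(U_1,\xi_2)$. In \eqref{eq:AB2} we always have $m=1$, and \eqref{eq:sumA} and \eqref{eq:sumB} follow.
\end{proof}

\subsection{Estimates for Hanner polytopes}

We use the classical bounds
\begin{equation}\label{eq:harmonic}
0<\log m+\gamma+\frac1{2m}-H_m<\frac1{12m^2}
\end{equation}
and (see \cite{Robbins})
\begin{equation}\label{eq:stirling}
\frac1{12m+1}<\log m!-m\log m+m-\frac12\log(2\pi m)<\frac1{12m}.
\end{equation}

\begin{Lemma}\label{lem:Delta}
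The function $\Delta$ is increasing in each variable, $\Delta(m,1)=H_m-\log(m+1)$, and
\begin{equation}\label{eq:Delta}
\Delta(n_1,n_2)\ge\frac12\log\frac{2n_1n_2}{n_1+n_2}+0.07 .
\end{equation}
\end{Lemma}

\begin{proof}
The differences $u_{m+1}-u_m=1+H_m-\log(m+1)$ increase with $m$, and $u_1=1$. This gives the first two assertions. By \eqref{eq:harmonic} and \eqref{eq:stirling},
$$u_m=(1+\gamma)m+\frac12-\frac12\log(2\pi m)-r_m,\qquad\frac1{12m+1}<r_m<\frac1{6m}.$$
For $n=n_1+n_2$ we have $r_{n_1}+r_{n_2}>\frac4{12n+2}>r_n$. Since $\frac12(\log\pi-1)>0.07$, inequality \eqref{eq:Delta} follows.
\end{proof}

\begin{Proposition}\label{prop:hanner}
Every Hanner polytope $P\subset\R^n$ has a balanced selection with the following properties.

(1) If $P$ is a parallelotope, then $A\ge0$ and $B\ge-0.32$. If $n\le2$, then $B\ge\log2-1$.

(2) If $P$ is not a parallelotope, then $A\ge\lambda_0$ and $B\ge-\frac12\log n$. If, in addition, $P$ is not linearly equivalent to $O_n$, then $A\ge\frac1{10}$.
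\end{Proposition}

\begin{proof}
The proof has three steps.

\smallskip
\emph{Step 1. Parallelotopes.}
\smallskip

The case $n=1$ is Lemma \ref{lem:interval}. For $n=2$, regard $P$ as a sum of two intervals. Since $\Delta(1,1)=1-\log2$, Lemma \ref{lem:sum} gives $A\ge0$ and $B\ge\log2-1$. For $n\ge3$, Lemma \ref{lem:product} gives $A\ge0$ and
\begin{equation}\label{eq:cubeB}
B\ge\sum_{j=1}^n\Big(\frac{\log(2j)}{2j-1}-\frac1j\Big)\ge-0.32 .
\end{equation}
Indeed, the first three terms add up to $-0.3197\ldots$, and the others are positive. This proves (1).

We prove (2) by induction on the dimension. Note that (1) and (2) together give $B\ge-\frac12\log n$ whenever $n\ge2$.

\smallskip
\emph{Step 2. Sums of dimension at least three.}
\smallskip

Let $P=P_1\oplus P_2$ with $n\ge3$, where the proposition holds for $P_1$ and $P_2$. Take the selection of Lemma \ref{lem:sum}. We claim that $A\ge\lambda_0$, that $A\ge\frac1{10}$ if $n\ge4$, and that
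\begin{equation}\label{eq:strong}
\Big(\frac Nn-1\Big)A+B+H_n\ge H_N-\frac12\log N\qquad\text{for all integers }N\ge n .
\end{equation}

Suppose first that $n=3$. The summands have dimensions $2$ and $1$, and $\Delta(2,1)=\frac32-\log3$. Hence
$$A\ge\lambda_0,\qquad B+H_3\ge\lambda_0+\log2+\frac56>1.621 .$$
The right side of \eqref{eq:strong} increases with $N$ and is less than $1.620$ at $N=7$. So \eqref{eq:strong} holds for $N\le7$. For $N\ge8$, use \eqref{eq:harmonic} and the tangent line bound $\frac12\log N\le2\log2-\frac12+\frac N{32}$. They give
$$H_N-\frac12\log N<1.5261+\frac N{32}<\log2+\frac56+\frac{\lambda_0N}3,$$
because $\log2+\frac56>1.5264$ and $\frac{\lambda_0}3>\frac1{32}$. This proves \eqref{eq:strong} for $n=3$.

Suppose now that $n\ge4$. Put $\sigma:=B+\frac12\log n$ and $k:=N/n$. As $H_N-H_n\le\log k$, inequality \eqref{eq:strong} follows from $\sigma+(k-1)A\ge\frac12\log k$. The tangent lines at $k=5$ and $k=\frac{10}3$ give
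$$\frac12\log k\le0.41+0.1(k-1),\qquad\frac12\log k\le0.27+0.15(k-1).$$
So the whole claim follows once we know that
\begin{equation}\label{eq:alternative}
(A\ge0.1\text{ and }\sigma\ge0.41)\qquad\text{or}\qquad(A\ge0.15\text{ and }\sigma\ge0.27).
\end{equation}

\emph{Case (a): $n_1,n_2\ge2$.} By \eqref{eq:sumB} and \eqref{eq:Delta}, $\sigma\ge\frac12\log2+0.07>0.41$. If both summands are parallelotopes, then
$$A\ge\Delta(2,2)-0.32=\frac73-\log6-0.32>0.2 .$$
Otherwise we may assume $A_1\ge\lambda_0$. Then \eqref{eq:sumA} and \eqref{eq:Delta} give
\begin{align*}
A&\ge0.07+\alpha_1\lambda_0+\frac12\big(\log2+\alpha_1\log\alpha_1+\alpha_2\log\alpha_2\big)\\
&\ge0.07+\alpha_1\lambda_0+\Big(\alpha_1-\frac12\Big)^2\ge0.07+\frac{\lambda_0}2-\frac{\lambda_0^2}4>0.1 .
\end{align*}
The second inequality holds because $\alpha\log\alpha+(1-\alpha)\log(1-\alpha)$ has second derivative at least $4$.

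\emph{Case (b): $n_1=m\ge3$ and $n_2=1$.} By \eqref{eq:harmonic}, $H_m-\frac12\log(m(m+1))\ge\gamma$. So \eqref{eq:sumB} gives
$$\sigma\ge\gamma+\log2-1+B_1+\frac12\log m\ge0.27+B_1+\frac12\log m .$$
If $P_1$ is a parallelotope, then $\sigma\ge0.27-0.32+\frac12\log3>0.41$ and $A\ge\Delta(3,1)-0.32>0.1$, since $\Delta(3,1)>0.4470$.

If $P_1$ is not a parallelotope, then $\sigma\ge0.27$. As $\lambda_0+\log2-1>-0.2124$, inequality \eqref{eq:sumA} gives
$$A\ge\Delta(m,1)-\frac{0.2124\,m+\frac12\log m}{m+1}.$$
For $m=3$ this exceeds $0.4470-0.2967>0.15$. For $m\ge4$ we have $\Delta(m,1)>0.4738$ and $\frac12\log m\le0.305+0.1\,m$, so $A>0.4738-0.3124>0.15$.

Thus \eqref{eq:alternative} holds in all cases, and the claim is proved.

\smallskip
\emph{Step 3. General Hanner polytopes.}
\smallskip

A sum of two intervals is linearly equivalent to their product. Hence, up to a linear map, $P$ is a product of one or more factors, each of which is an interval or a sum of dimension at least three. If $P$ is not a parallelotope, at least one factor is of the second kind. By the induction hypothesis, Step 2 applies to every such factor.

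Apply Lemma \ref{lem:product}. We get $A\ge\lambda_0$. We also get $A\ge\min\{2\lambda_0,\frac1{10}\}=\frac1{10}$, unless exactly one factor is a sum and it has dimension three. In that case $P$ is linearly equivalent to $O_n$.

Every $T_i$ is at least $H_n-\frac12\log n$. For the sums this is \eqref{eq:strong}, and for the intervals it follows from \eqref{eq:cubeB}. Hence $B\ge-\frac12\log n$, and the induction is complete.
\end{proof}

\subsection{Asymptotics of $\M_p$ near a Hanner polytope}

From now on $s=1/p\in(0,1]$. Put $\Lap_K(y):=\int_Ke^{x\cdot y}dx$ and
$$\Phi_s(K):=\frac1s\log\frac{\M_{1/s}(K)}{4^n}+n\log s .$$
Then $\Phi_s$ is additive under products, and
\begin{equation}\label{eq:difference}
p\log\frac{\M_p(K)}{\M_p(Q)}=\Phi_s(K)-\Phi_s(Q).
\end{equation}
Fix a Hanner polytope $P$ with its random vector $Y$, and let
$$\varphi_{K,s}(y):=s^{-n}e^{-h_P(y)/s}\Lap_K(y/s).$$
Since $\M_\infty(P)=4^n$, formula \eqref{eq:Mp} reads
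\begin{equation}\label{eq:Phi}
\Phi_s(K)=\log|K|+\frac1s\log\frac{|K|}{|P|}+\frac1s\log\E\,\varphi_{K,s}(Y)^{-s}.
\end{equation}

\begin{Lemma}\label{lem:limits}
As $s\to0$, we have $\Phi_s(Q)\to n\kappa$ and $\Phi_s(O_n)\to n\kappa+\lambda_0$.
\end{Lemma}

\begin{proof}
By additivity, it suffices to treat $K=P=[-1,1]$ and $K=P=O_3$. We have
$$\varphi_{P,s}(y)=\int_{(P-v(y))/s}e^{x\cdot y}dx .$$
As $s$ decreases to $0$, this increases to the integral $\varphi(y)$ over the tangent cone of $P$ at $v(y)$. For the interval, $\varphi(Y)=1/|Y|$. For the octahedron, $Y=R\,(1,U',U'')$ up to signs and order, where $U'$ and $U''$ are uniform in $[-1,1]$, and
$$\varphi(Y)=\frac4{R^3(1-U'^2)(1-U''^2)}.$$
Integrating only over $(P-v(y))/(1+h_P(y))$ shows that $\varphi_{P,s}\ge e^{-2}|P|(1+h_P)^{-n}$. Hence
$$-\log\varphi\le\frac{\varphi_{P,s}^{-s}-1}s\le\varphi_{P,s}^{-1}\le C(1+h_P)^n .$$
By \eqref{eq:Phi} and dominated convergence, $\Phi_s(P)\to\log|P|-\E\log\varphi(Y)$. For the interval this equals $\kappa$. For the octahedron it equals
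$$\log\frac43-\log4+3\Big(\frac32-\gamma\Big)+2(2\log2-2)=3\kappa+\lambda_0 .$$
\end{proof}

In the rest of this section, $w$ is a balanced selection for $P$ with $A>-\infty$. Thus $\log S(w(Y,0))$ is integrable. Taking $\delta=(t/s)\one$ in the definition of $S$ gives
\begin{equation}\label{eq:crude}
\Lap_{tP}(y/s)\le s^ne^{t\,h_P(y)/s}S\big(w(y,0)\big)\qquad\text{for all }s,t>0 .
\end{equation}

The next lemma shows that only bodies within distance $O(s)$ of a Hanner polytope can compete with the cube.

\begin{Lemma}\label{lem:scale}
Let $s_j\to0$ and $d(K_j,P)\to1$, and assume that $\Phi_{s_j}(K_j)$ is bounded above. Then $d(K_j,P)=1+O(s_j)$.
\end{Lemma}

\begin{proof}
We drop the index $j$ and write $d(K,P)=1+\delta$. We may assume that $P\subset K\subset(1+\delta)P$ and $\delta\le1$. The function $t\mapsto e^{-th_K(y)}\Lap_K(ty)$ is decreasing. Compare $t=1/s$ with $t=1/(s+\delta)$, and use \eqref{eq:crude} and $h_K\ge h_P$. This gives
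$$e^{-h_K(y)/s}\Lap_K(y/s)\le(s+\delta)^nS\big(w(y,0)\big)e^{h_P(y)}.$$
The probability density proportional to $e^{-h_K}$ is at most $2^n$ times the density of $Y$. Jensen's inequality for the former density therefore yields
$$\Phi_s(K)\ge\frac1s\log\frac{\M_\infty(K)}{4^n}-n\log\Big(1+\frac\delta s\Big)-C,$$
where $C$ is independent of $j$. For large $j$, no Hanner polytope is closer to $K$ than $P$. So Theorem \ref{thm:kim} gives
$$\Phi_s(K)\ge\frac{c_n}2\cdot\frac\delta s-n\log\Big(1+\frac\delta s\Big)-C .$$
Hence $\delta/s$ is bounded.
\end{proof}

We now work at that scale. Let $n\ge2$ and $s_j\to0$, and assume that
\begin{equation}\label{eq:close}
(1-C_0s_j)P\subset K_j\subset(1+C_0s_j)P .
\end{equation}
Again we drop the index $j$ from $K$ and $s$. Let $z_F$ be the centroid of the facet $F$. For small $\eta>0$, define concave functions on $\R^n$ and on $F$ by
\begin{equation}\label{eq:f}
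f(x):=\frac{1-\|x\|_K}s,\qquad f_F(x):=f\big((1-\eta)x+\eta z_F\big).
\end{equation}
By \eqref{eq:close}, $f$ is bounded on $\partial P$ uniformly for large $j$. Put
\begin{equation}\label{eq:Gamma}
\Lambda_j:=-\E\sum_{F\ni v(Y)}w_F(Y,0)f_F\big(v(Y)\big),\qquad\Gamma_j:=n\,\E f_{F(\theta)}(\theta)+\Lambda_j .
\end{equation}
Since $w$ is balanced, $\Gamma_j\ge0$. Below, $C$ denotes constants independent of $j$ and $\eta$, and $o(1)$ refers to $j\to+\infty$ with $\eta$ fixed.

\begin{Proposition}\label{prop:liminf}
For all sufficiently small $\eta>0$,
\begin{align}
\Phi_{s_j}(K_j)&\ge\log|P|+\Gamma_j-\Lambda_j-\E\log\varphi_{K_j,s_j}(Y)-C\eta-o(1),\label{eq:first}\\
\Phi_{s_j}(K_j)&\ge n\kappa+A+\Gamma_j-C\eta-o(1).\label{eq:second}
\end{align}
In particular, $\liminf_{j\to+\infty}\Phi_{s_j}(K_j)\ge n\kappa+A$.
\end{Proposition}

\begin{proof}
Polar coordinates give $|K|/|P|=\E\|\theta\|_K^{-n}$. By Jensen's inequality and the bound $-\log t\ge1-t$,
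$$\frac1s\log\frac{|K|}{|P|}\ge n\,\E f(\theta).$$
The mean of $f_F$ over $F$ is the mean of $f$ over a subset of $F$ of relative measure $(1-\eta)^{n-1}$. Hence $n\,\E f(\theta)\ge\Gamma_j-\Lambda_j-C\eta$. Applying Jensen's inequality to the last term of \eqref{eq:Phi}, we obtain \eqref{eq:first}.

Next we show that, for large $j$, every facet $F$ and every vertex $v$ of $F$ satisfy
\begin{equation}\label{eq:local}
b_F\cdot x\le1+s\big(f_F(v)+C\eta\big)\qquad\text{for all }x\in K\text{ with }|x-v|\le\eta^2 .
\end{equation}
The point $x':=x/(b_F\cdot x)$ lies in the hyperplane of $F$, and $|x'-v|\le C\eta^2$. So the point $z':=z_F+\frac{1-\eta}\eta(v-x')$ lies in $F$ when $\eta$ is small. Since $(1-\eta)v+\eta z_F=(1-\eta)x'+\eta z'$, concavity gives $f_F(v)\ge(1-\eta)f(x')-C\eta$. Thus $f(x')\le f_F(v)+C\eta$. On the other hand,
$$1-sf(x')=\|x'\|_K\le\frac1{b_F\cdot x}.$$
This proves \eqref{eq:local} as soon as $s\le\eta$.

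Fix $y$ such that $v=v(y)$ is defined, and write $w=w(y,0)$. By \eqref{eq:local}, the map $x\mapsto(x-v)/s$ sends $K\cap\{|x-v|\le\eta^2\}$ into $P_\delta$, where $\delta_F=f_F(v)+C\eta$ for $F\ni v$ and the other $\delta_F$ are large. The facets not containing $v$ have weight zero. On the rest of $K$ we have $x\cdot y\le h_P(y)-c$ for large $j$, with $c=c(y,\eta)>0$. Therefore
$$\varphi_{K,s}(y)\le S(w)\exp\Big(\sum_{F\ni v}w_Ff_F(v)+C\eta\,h_P(y)\Big)+Cs^{-n}e^{-c/s}.$$
Put $\Theta_j(y):=\log\varphi_{K,s}(y)-\sum_{F\ni v}w_Ff_F(v)$. The sum is bounded by $Ch_P(y)$ in absolute value, so
$$\limsup_{j\to+\infty}\Theta_j(y)\le\log S(w)+C\eta\,h_P(y).$$
By \eqref{eq:crude} and \eqref{eq:close}, $\Theta_j\le\log S(w(\cdot,0))+Ch_P$, which is integrable for the law of $Y$. Fatou's lemma now gives
$$\E\log\varphi_{K,s}(Y)+\Lambda_j=\E\,\Theta_j(Y)\le\E\log S\big(w(Y,0)\big)+C\eta+o(1).$$
Together with \eqref{eq:first} and \eqref{eq:AB}, this proves \eqref{eq:second}. The last assertion follows on letting $\eta\to0$.
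\end{proof}

\subsection{Two lemmas for bodies near the cube}

The first lemma puts a body in the position given by a smallest circumscribed parallelotope, as in \cite{NPRZ}.

\begin{Lemma}\label{lem:position}
If $d(K,Q)=1+\delta$ and $\delta$ is small, then $K$ has a linear image $K'$ such that
$$(1-C\delta)Q\subset K'\subset Q,\qquad e_1,\dots,e_n\in K',$$
where $C$ depends only on $n$.
\end{Lemma}

\begin{proof}
Assume that $Q\subset K\subset(1+\delta)Q$. Choose $a_1,\dots,a_n\in K^\circ$ such that the matrix $T$ with these rows has the largest possible $|\det T|$. Then $K':=TK\subset Q$. By maximality and Cramer's rule, $|a\cdot T^{-1}e_i|\le1$ for all $a\in K^\circ$. So $e_i\in K'$.

Since $(1+\delta)^{-1}Q^\circ\subset K^\circ\subset Q^\circ$, we have $\|a_i\|_1\le1$ and $|\det T|\ge1-n\delta$. Hadamard's inequality gives $\|a_i\|_\infty\ge\|a_i\|_2^2\ge1-2n\delta$. Thus each row is within $O(\delta)$ of a signed coordinate vector. As $|\det T|$ is close to $1$, the matrix $T$ is within $O(\delta)$ of a signed permutation matrix. Hence $K'\supset TQ\supset(1-C\delta)Q$.
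\end{proof}

Let $\ell(t):=\frac{\sinh t}t$, and let $\nu_s$ be the probability measure on $\R$ with density proportional to $\ell^{-s}$. Put
$$k_s(x):=\int_\R\frac{e^{tx}}{\ell(t)}\,d\nu_s(t),\qquad x\in[-1,1].$$
The function $k_s$ is even and log-convex, and $k_s/2$ is a probability density on $[-1,1]$.

\begin{Lemma}\label{lem:kernel}
(1) We have $sk_s(1)=1+s$, and $0\le(\log k_s)'\le C/s$ on $[0,1]$.

(2) Let $s$ be sufficiently small and $m\ge1$. If $g\ge0$ is continuous and convex on $[-1,1]^m$ and $g(0)=0$, then
$$\int_{[-1,1]^m}g(x)\,dx\le(1-3^{-m})\int_{[-1,1]^m}g(x)\prod_{i=1}^mk_s(x_i)\,dx .$$
\end{Lemma}

\begin{proof}
(1) Integration by parts gives $\int t(\log\ell)'d\nu_s=1/s$. Since $t(\log\ell)'=t\coth t-1$, we get $k_s(1)=\int t\coth t\,d\nu_s=1+1/s$. The bounds $ce^{|t|/2}\le\ell(t)\le e^{|t|}$ give $k_s'(1)=\int t^2d\nu_s\le C/s^2$. The estimate for $(\log k_s)'$ now follows from log-convexity and evenness.

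(2) Let $W$ have density $k_s/2$. Its law is a mixture of the laws with densities $e^{tx}/(2\ell(t))$, whose means are $\coth t-1/t$. Hence $\E|W|\ge\int|\coth t-1/t|\,d\nu_s$. This tends to $1$ as $s\to0$, because the density of $\nu_s$ is at most $s/2$. So we may assume $\E|W|\ge\frac34$.

Let $X$ be uniform in $[-1,1]$. Since $k_s$ increases on $[0,1]$, for $0\le t<1$ we have
$$\frac{\E(|W|-t)_+}{\E(|X|-t)_+}=\int_0^12u\,k_s\big(t+(1-t)u\big)du\ge\int_0^12u\,k_s(u)\,du=2\,\E|W|\ge\frac32 .$$
Let $\beta$ be independent of $W$, equal to $1$ with probability $\frac23$ and to $0$ otherwise. The variables $X$ and $\beta W$ are symmetric, and $\E(|X|-t)_+\le\E(|\beta W|-t)_+$ for all $t\ge0$. Hence $\E\psi(X)\le\E\psi(\beta W)$ for every continuous convex function $\psi$ on $[-1,1]$.

Applying this to independent copies, one coordinate at a time, we get
$$\E g(X_1,\dots,X_m)\le\E g(\beta_1W_1,\dots,\beta_mW_m).$$
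Given the $\beta_i$, the conditional expectation on the right is at most $\E g(W_1,\dots,W_m)$ by Jensen's inequality. It is zero when all $\beta_i$ vanish, which happens with probability $3^{-m}$. This proves (2).
\end{proof}

\section{Proofs of Theorem \ref{thm:gap} and Theorem \ref{thm:main}}

We begin with Theorem \ref{thm:gap}, which is needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $s_j=1/p_j$. We may assume that the lower limit in \eqref{eq:gap} is less than $+\infty$, and pass to a subsequence along which it is a limit. By \eqref{eq:difference} and Lemma \ref{lem:limits}, $\Phi_{s_j}(K_j)$ is then bounded above.

Equip $P$ with the selection of Proposition \ref{prop:hanner}. By Lemma \ref{lem:scale}, suitable linear images of the $K_j$ satisfy \eqref{eq:close}. Proposition \ref{prop:liminf} and Lemma \ref{lem:limits} give
$$\liminf_{j\to+\infty}\big(\Phi_{s_j}(K_j)-\Phi_{s_j}(Q)\big)\ge A .$$
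Both assertions follow from Proposition \ref{prop:hanner} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The value of $\M_p(Q)$ is immediate from \eqref{eq:Mp}, and all parallelotopes have this value. The case $n=1$ is trivial, so let $n\ge2$. If the theorem fails, there are $s_j=1/p_j\to0$ and bodies $K_j$, none of them a parallelotope, such that
\begin{equation}\label{eq:contrary}
\M_{p_j}(K_j)\le\M_{p_j}(Q).
\end{equation}
We pass to subsequences freely.

\medskip
\textbf{Step 1: reduction to a neighborhood of the cube.}
\medskip

By Lemma \ref{lem:limits}, $\M_{p_j}(Q)\to4^n$, and \eqref{eq:contrary} gives
\begin{equation}\label{eq:limsup}
\limsup_{j\to+\infty}\Phi_{s_j}(K_j)\le n\kappa .
\end{equation}
By compactness, $d(K_j,P)\to1$ for some body $P$. As $\M_\infty(K_j)\le\M_{p_j}(K_j)$, we have $\M_\infty(P)\le4^n$. Theorem \ref{thm:mahler} shows that $P$ is a Hanner polytope. Theorem \ref{thm:gap} and \eqref{eq:contrary} show that it is a parallelotope.

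Take $P=Q$, with the selection given by Lemma \ref{lem:product} for $n$ intervals. Thus $w(y,0)$ puts the weight $|y_i|$ on the facet $\{x_i=\operatorname{sign}y_i\}$. We have $S(w(y,0))=\prod|y_i|^{-1}$ and $A=0$. By Lemma \ref{lem:scale} and Lemma \ref{lem:position}, we may assume that
$$(1-d_j)Q\subset K_j\subset Q,\qquad\pm e_i\in K_j,\qquad d_j=O(s_j),$$
where $d_j$ is the least number for which the first inclusion holds. Since $K_j\ne Q$, we have $d_j>0$. We may also assume that $d_j/s_j\to\tau\in[0,+\infty)$. From now on we drop the index from $K$, $s$ and $d$.

\medskip
\textbf{Step 2: the case $\tau>0$.}
\medskip

We use the notation \eqref{eq:f} and \eqref{eq:Gamma}. Here $-\Lambda_j/n$ is the average of $f_F(v)$ over all pairs of a facet $F$ and a vertex $v\in F$.

The centroids $z_F=\pm e_i$ lie on $\partial K$, so $f_F(z_F)=0$. A uniform point of $F$ has the form $(1-r)z_F+r\theta'$. Here $\theta'$ is uniform on the relative boundary of $F$, and $r$ is independent of $\theta'$ with mean $\frac{n-1}n$. By concavity, the mean of $f_F$ over $F$ is at least $\frac{n-1}n\E f_F(\theta')$. Concavity in each coordinate shows that $\E f_F(\theta')$ is at least the average of $f_F$ over the vertices of $F$. Hence $\Gamma_j\ge\Lambda_j/n$, and \eqref{eq:second} gives
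\begin{equation}\label{eq:step2a}
\Phi_s(K)\ge n\kappa+\frac{\Lambda_j}n-C\eta-o(1).
\end{equation}

We obtain a second bound from a missing corner. By the minimality of $d$, some vertex $v_0$ of $Q$ has $\|v_0\|_K=(1-d)^{-1}$. Choose $a\in K^\circ$ with $a\cdot v_0=(1-d)^{-1}\ge1+d$. For large $j$ we have $\|a\|_1\le(1-d)^{-1}\le2$. So $K$ contains no point $x$ with $\|x-v_0\|_\infty<d/2$.

The inclusion $K\subset Q$ gives $\varphi_{K,s}(y)\le\prod|y_i|^{-1}$ for almost every $y$. If $v(y)=v_0$ and $d/s\ge\tau/2$, removing the corner improves this to
$$\varphi_{K,s}(y)\le\Big(1-\prod_{i=1}^n\big(1-e^{-\tau|y_i|/4}\big)\Big)\prod_{i=1}^n|y_i|^{-1}.$$
Therefore $\E\log\varphi_{K,s}(Y)\le n\gamma-c$, where $c:=2^{-n}\big(\frac\tau{4+\tau}\big)^n>0$. By \eqref{eq:first} and $\Gamma_j\ge0$,
\begin{equation}\label{eq:step2b}
\Phi_s(K)\ge n\kappa+c-\Lambda_j-C\eta-o(1).
\end{equation}

Add $n$ times \eqref{eq:step2a} to \eqref{eq:step2b}. Letting $j\to+\infty$ and then $\eta\to0$, we obtain
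$$\liminf_{j\to+\infty}\Phi_{s_j}(K_j)\ge n\kappa+\frac c{n+1}.$$
This contradicts \eqref{eq:limsup}.

\medskip
\textbf{Step 3: the case $\tau=0$.}
\medskip

Let $D:=Q\setminus K$ and $\rho:=|D|/2^n$. Then $\rho>0$ and $\rho\to0$. Write $\Lap_K=(1-q)\Lap_Q$, where $q(t):=\Lap_Q(t)^{-1}\int_De^{x\cdot t}dx$ and $\Lap_Q(t)=2^n\prod\ell(t_i)$. Since $(1-q)^{-s}\ge1+sq$, we have
\begin{equation}\label{eq:step3}
\frac{\M_{1/s}(K)}{\M_{1/s}(Q)}=(1-\rho)^{1+s}\int_{\R^n}(1-q)^{-s}d\nu_s^{\otimes n}\ge\big(1-(1+s)\rho\big)(1+I),
\end{equation}
where
$$I:=\frac s{2^n}\int_D\prod_{i=1}^nk_s(x_i)\,dx=s\,\E\int_{1/\|\theta\|_K}^1nr^{n-1}\prod_{i=1}^nk_s(r\theta_i)\,dr .$$

Put $g(\theta):=\|\theta\|_K-1$ on $\partial Q$. On each facet, $g$ is convex and vanishes at the centroid. Also $0\le g\le d/(1-d)$. Hence $1-\|\theta\|_K^{-n}=(1+o(1))\,n\,g(\theta)$ uniformly in $\theta$, and
$$\rho=\E\big(1-\|\theta\|_K^{-n}\big)=(1+o(1))\,n\,\E g(\theta).$$

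In the integral for $I$ we have $r\ge1-d$. Lemma \ref{lem:kernel} (1) gives $k_s(r\theta_i)\ge e^{-Cd/s}k_s(\theta_i)$, and $d/s\to0$. Let $i(\theta)$ be the index with $|\theta_{i(\theta)}|=1$. Since $sk_s(1)\ge1$, we get
$$I\ge(1-o(1))\,n\,\E\Big(g(\theta)\prod_{i\ne i(\theta)}k_s(\theta_i)\Big).$$
Now apply Lemma \ref{lem:kernel} (2) on each facet, with $m=n-1$. For large $j$ it gives
$$I\ge\frac{1-o(1)}{1-3^{1-n}}\,\rho\ge(1+3^{-n})\rho .$$
Since $s\to0$ and $0<\rho\to0$, the right side of \eqref{eq:step3} is greater than $1$ for large $j$. This contradicts \eqref{eq:contrary}.

\medskip
Both cases are impossible, and the proof of Theorem \ref{thm:main} is complete.
\end{proof}

\section{Proof of Corollary \ref{cor:second}}

We combine Theorem \ref{thm:gap} with the computation for $O_n$.

\begin{proof}
The body $O_n$ is admissible in the infimum. By \eqref{eq:difference} and Lemma \ref{lem:limits}, the upper limit of the infimum is at most $\lambda_0$.

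Conversely, let $p_j\to+\infty$ and $d(K_j,Q)\ge r$, and assume that
$$p_j\log\frac{\M_{p_j}(K_j)}{\M_{p_j}(Q)}\to\lambda\in[-\infty,\lambda_0].$$
Then $\limsup\M_\infty(K_j)\le\limsup\M_{p_j}(K_j)\le4^n$. By Theorem \ref{thm:mahler}, every Banach--Mazur limit point $P$ of $(K_j)$ is a Hanner polytope. It is not a parallelotope, because $d(P,Q)\ge r>1$. Such a limit point exists by compactness, so Theorem \ref{thm:gap} gives $\lambda=\lambda_0$. This proves the formula for the limit.

Since $\lambda_0<\frac1{10}$, Theorem \ref{thm:gap} also shows that every limit point is linearly equivalent to $O_n$. Hence $d(K_j,O_n)\to1$.
\end{proof}

\end{document}
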